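\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{titlesec}
\titlelabel{\thetitle.\ }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\lc}{\mathbin{\lrcorner}}

\begin{document}

\title{\scshape Regularity for Hodge Type Systems by First Order Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sil's theorem on existence and boundary regularity, in Sobolev and H\"older spaces, for the system
\[
\delta(A\,d\omega)+B^{T}d\delta(B\omega)=\lambda B\omega+f\quad\text{in }\Omega
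\]
with tangential or normal boundary conditions. The problem factors into two first order problems of the same type. For these, one pointwise bound in the half space gives both the $L^p$ and the Schauder estimates. We also correct a hypothesis. On $C^{r+2}$, respectively $C^{r+2,\gamma}$, domains we obtain $r+1$ derivatives of $\omega$, $d\omega$ and $\delta(B\omega)$, and an example shows that $\omega$ need not have $r+2$ derivatives in the same scale. It does if the boundary has one more derivative.
\end{abstract}

\section{Introduction}

The Poisson problems for the Hodge Laplacian on $k$-forms have the anisotropic counterparts
\begin{equation}\label{PT}
\left\{\begin{gathered}
\delta(A\,d\omega)+B^{T}d\delta(B\omega)=\lambda B\omega+f\ \text{ in }\Omega,\\
\nu\wedge\omega=\nu\wedge\omega_0\ \text{ on }\partial\Omega,\\
\nu\wedge\delta(B\omega)=\nu\wedge\delta(B\omega_0)\ \text{ on }\partial\Omega,
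\end{gathered}\right.\tag{$P_T$}
\end{equation}
and
\begin{equation}\label{PN}
\left\{\begin{gathered}
\delta(A\,d\omega)+B^{T}d\delta(B\omega)=\lambda B\omega+f\ \text{ in }\Omega,\\
\nu\lc(B\omega)=\nu\lc(B\omega_0)\ \text{ on }\partial\Omega,\\
\nu\lc(A\,d\omega)=\nu\lc(A\,d\omega_0)\ \text{ on }\partial\Omega,
\end{gathered}\right.\tag{$P_N$}
\end{equation}
where the matrix fields $A$ and $B$ need not be symmetric. For $A=B=\mathbf I$ the regularity theory is due to Morrey \cite{Morrey}. The general case is the main result of Sil \cite[Section 5.3.1]{Sil}, whose proof applies Campanato's method twice. A first pass treats $B=\mathbf I$. It leads, through the Hodge decomposition and the Maxwell and div-curl systems, to Gaffney inequalities with the weight $B$. These allow a second pass, one for each boundary condition. The approach is continued in \cite{KumarSil,SenguptaSil}. Both \cite{Sil} and \cite{SenguptaSil} set aside the Lopatinski\u{\i}-Shapiro condition as too laborious to check.

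\paragraph*{} Our proof starts from the identity
\[
\delta A d+B^{T}d\delta B=(B^{T}d+\delta A)(d+\delta B)\qquad\text{on $k$-forms},
\]
in which $A$ is extended by the identity to $(k-1)$-forms. Both factors have the form $Ed+\delta H$. Moreover, the homogeneous boundary conditions in \eqref{PT} say that $\nu\wedge U=0$ for $U=\omega$ and for $U=(d+\delta B)\omega$. It is therefore enough to study one first order problem,
\[
E\,dU+\delta(HU)=F\ \text{ in }\Omega,\qquad \nu\wedge U=0\ \text{ on }\partial\Omega .
\]
Here the Lopatinski\u{\i}-Shapiro condition follows from one integration by parts, used twice, and the Green's function on the half line is explicit. We read off the estimates directly from it. One extra coefficient makes the class of second order problems large enough to contain the Hodge dual of \eqref{PN}, so that problem needs no separate analysis.

No theorem on elliptic boundary value problems is used in the proof, not even for the Laplacian. Neither are Campanato spaces, interpolation or the Hodge decomposition, and the Gaffney inequality comes out as a special case. Apart from basic functional analysis and Sobolev space theory, we quote only the Littlewood-Paley and Fefferman-Stein inequalities.

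\paragraph*{} One point of the statement in \cite{Sil} has to be corrected. It asserts that $\omega\in W^{r+2,p}$ on $C^{r+2}$ domains and that $\omega\in C^{r+2,\gamma}$ on $C^{r+2,\gamma}$ domains. This is false already for $A=B=\mathbf I$ (Proposition \ref{example}), because a boundary condition such as $\nu\wedge\omega=0$ forces $\nu$ to be as regular as $\omega$. Under the hypotheses of \cite{Sil}, our Theorem \ref{main} gives the spectrum, existence, uniqueness and the estimates, with $r+1$ derivatives of each of $\omega$, $d\omega$ and $\delta(B\omega)$. On $C^{r+2,1}$, respectively $C^{r+3,\gamma}$, domains it gives the conclusion of \cite{Sil} in full, with no further assumption on the coefficients or the data. For the Hodge Laplacian in Sobolev spaces, the same two levels of boundary smoothness appear in Balci-Sil-Surnachev \cite{BSS}.

\paragraph*{} The individual tools are classical. The factorization generalizes $\Delta=(d+\delta)^2$. Closely related perturbed Hodge-Dirac operators are studied by Axelsson-Keith-McIntosh \cite{AKM} and McIntosh-Monniaux \cite{MM}, and Maxwell's equations are enlarged to an elliptic first order system in Picard \cite{Picard}. The reduction to ordinary differential equations underlies the general theory of Agmon-Douglis-Nirenberg \cite{ADN}, and its combination with dyadic decompositions is in the spirit of Triebel \cite{Triebel}. Tangential mollification goes back to Friedrichs \cite{Friedrichs} and Lax-Phillips \cite{LaxPhillips}. The existence argument in $L^2$ is the usual one, as in \cite{Sil}.

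\section{Notations}

Let $n\geq2$ and let $\Omega\subset\R^n$ be open and bounded, with boundary at least $C^{1,1}$ and outward unit normal $\nu$. See \cite{CDK} for background on differential forms.

\begin{itemize}
\item $\Lambda=\bigoplus_{j=0}^n\Lambda^j$ is the exterior algebra of $\R^n=\Lambda^1$, with scalar product $\langle\ ;\ \rangle$ and Hodge star $\ast$. For $a\in\R^n$, the map $z\mapsto a\lc z$ is the adjoint of $z\mapsto a\wedge z$, and
\begin{equation}\label{clifford}
a\wedge(b\lc z)+b\lc(a\wedge z)=\langle a;b\rangle z\qquad(a,b\in\R^n,\ z\in\Lambda).
\end{equation}
For $a\neq0$ we put $\N_a=\{z:a\wedge z=0\}$. Then $\N_a=a\wedge\Lambda$ and $\N_a^\perp=\{z:a\lc z=0\}=a\lc\Lambda$, and these two spaces have equal dimension.

\item We write $d=\sum_j e_j\wedge\partial_j$ and $\delta=\sum_j e_j\lc\partial_j$, which is the sign convention of the weak formulations in \cite{Sil}. For $1<q<\infty$, $u\in W^{1,q}$ and $v\in W^{1,q'}$, Green's formula reads
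\begin{equation}\label{green}
\int_\Omega\langle du;v\rangle+\int_\Omega\langle u;\delta v\rangle=\int_{\partial\Omega}\langle\nu\wedge u;v\rangle .
\end{equation}
$W^{1,q}_T$ is the space of $u\in W^{1,q}$ with $\nu\wedge u=0$ on $\partial\Omega$. For such $u$, formula \eqref{green} shows that $d$ commutes with extension by zero. Since $\delta\delta=0$ and smooth forms are dense in $W^{1,q'}$, it also gives
\begin{equation}\label{orth}
\int_\Omega\langle du;\delta v\rangle=0\qquad(u\in W^{1,q}_T,\ v\in W^{1,q'}).
\end{equation}

\item We treat two scales at once. For $1<p<\infty$, $0<\gamma<1$ and integers $m\geq0$, either
\[
X^m=W^{m,p},\quad Y^m=W^{m,\infty},\qquad\text{or}\qquad X^m=Y^m=C^{m,\gamma},
\]
the H\"older spaces being taken on the closure. Multiplication by an element of $Y^m$ is bounded on $X^m$. We write $\partial\Omega\in Y^m$ if $\Omega$ is locally the region above the graph of a $Y^m$ function. In the Sobolev scale this means $C^{m-1,1}$, so it includes $C^m$.

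\item Points of the half space $\R^n_+$ are written $x=(x',t)$ with $t>0$, and $\nabla'$ is the gradient in $x'$. Sums over $j<n$ start at $j=1$. Constants $c$ may depend on the domain, the coefficients, $\lambda$ and the spaces, but not on the data or the solution.
\end{itemize}

\begin{definition}
A real matrix field $P$ on $\Lambda$ satisfies the \textbf{Legendre-Hadamard condition} if there is $\kappa>0$ such that
\[
\langle P(x)z;z\rangle\geq\kappa|z|^2
\]
for all $x$ and all $z=a\wedge b$ with $a\in\R^n$, $b\in\Lambda$. It satisfies the \textbf{Legendre condition} if this holds for all $z\in\Lambda$. A field given only in some degrees is extended by the identity in the others.
\end{definition}

On taking real parts, the inequality extends to complex $b$. For bounded fields, the Legendre condition passes to $P^T$ and $P^{-1}$.

\section{Boundary estimates}

In this section $E$ and $H$ satisfy the Legendre-Hadamard condition, and
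\[
\D U=E\,dU+\delta(HU),\qquad D(\zeta)z=E(\zeta\wedge z)+\zeta\lc Hz\quad(\zeta\in\R^n).
\]
Thus $\D=\sum_jD(e_j)\partial_j$, up to a term of order zero.

\subsection{Preliminary lemmas}

\begin{lemma}[ellipticity]\label{symbol}
For $\zeta\neq0$, the matrix $D(\zeta)$ is invertible and maps $\N_\zeta$ onto $\N_\zeta^\perp$.
\end{lemma}

\begin{proof}
Let $D(\zeta)z=0$. Pairing with $\zeta\wedge z$ gives $\langle E(\zeta\wedge z);\zeta\wedge z\rangle=0$, so $\zeta\wedge z=0$. Hence $z=\zeta\wedge b$ for some $b$, and $\langle Hz;z\rangle=\langle\zeta\lc Hz;b\rangle=0$. So $z=0$. Finally, $D(\zeta)\N_\zeta\subset\zeta\lc\Lambda=\N_\zeta^\perp$, and the dimensions agree.
\end{proof}

Suppose now that $E$ and $H$ are constant. For $j<n$ and $\xi\in\R^{n-1}\setminus\{0\}$, set
\begin{equation}\label{Nj}
N_j=-D(e_n)^{-1}D(e_j),\qquad N(\xi)=i\sum_{j<n}\xi_jN_j .
\end{equation}
Then $D(e_n)^{-1}\D=\partial_t-\sum_{j<n}N_j\partial_j$. Since $D(e_n)(i\tau-N(\xi))=iD(\xi+\tau e_n)$ for real $\tau$, the matrix $N(\xi)$ has no eigenvalue on the imaginary axis. Let $\Pi_+(\xi)$ and $\Pi_-(\xi)$ be its spectral projections for the right and the left half plane.

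\begin{lemma}[Lopatinski\u{\i}-Shapiro condition]\label{LS}
If $z\in\Lambda\otimes\mathbb C$ satisfies $\Pi_+(\xi)z=0$ and $e_n\wedge z=0$, then $z=0$.
\end{lemma}

\begin{proof}
Put $d_\xi=i\xi\wedge{}+e_n\wedge\partial_t$ and $\delta_\xi=i\xi\lc{}+e_n\lc\partial_t$. Let $v(t)$, $t\geq0$, decay exponentially with all its derivatives, and let $P$ be a constant matrix satisfying the Legendre-Hadamard condition. We claim that
\begin{equation}\label{claim}
e_n\wedge v(0)=0\ \text{ and }\ \delta_\xi Pd_\xi v=0\quad\Longrightarrow\quad d_\xi v=0 .
\end{equation}
Indeed, integration by parts gives $\int_0^\infty\langle Pd_\xi v;d_\xi v\rangle\,dt=0$, for the Hermitian product. Extend $v$ and $d_\xi v$ by zero to $t<0$. As $e_n\wedge v(0)=0$, the Fourier transform of $d_\xi v$ is $i(\xi+\tau e_n)\wedge\hat v(\tau)$. Plancherel's theorem and the condition on $P$ now give \eqref{claim}.

The function $u(t)=e^{tN(\xi)}z$ decays exponentially and solves $Ed_\xi u+\delta_\xi Hu=0$. Applying $\delta_\xi$ gives $\delta_\xi Ed_\xi u=0$. So $d_\xi u=0$ by \eqref{claim}, and then $\delta_\xi Hu=0$. Let $v=\xi\lc u$. By \eqref{clifford},
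\[
d_\xi v=i|\xi|^2u-\xi\lc d_\xi u=i|\xi|^2u,\qquad e_n\wedge v(0)=-\xi\lc(e_n\wedge z)=0 .
\]
Thus $\delta_\xi Hd_\xi v=0$, and \eqref{claim} gives $u=0$.
\end{proof}

The next standard inequality is needed only for existence.

\begin{lemma}[G\aa rding inequality]\label{garding}
If $A$ is continuous on $\overline\Omega$ and satisfies the Legendre-Hadamard condition with constant $\kappa$, then
\[
\int_\Omega\langle A\,du;du\rangle\geq\frac\kappa4\|du\|_{L^2}^2-c\|u\|_{L^2}^2\qquad\text{for all }u\in W^{1,2}_T .
\]
\end{lemma}

\begin{proof}
For $v\in W^{1,2}_T$ extended by zero, $\widehat{dv}=i\zeta\wedge\hat v$. Hence $\int\langle A(x_0)dv;dv\rangle\geq\kappa\|dv\|_{L^2}^2$ for each $x_0$. Take finitely many smooth $\eta_i$ with $\sum\eta_i^2=1$ on $\overline\Omega$, such that $A$ oscillates by at most $\kappa/2$ on the support of each. Then $\int\langle A\,d(\eta_iu);d(\eta_iu)\rangle\geq\frac\kappa2\|d(\eta_iu)\|_{L^2}^2$. Insert $d(\eta_iu)=\eta_i\,du+d\eta_i\wedge u$, sum over $i$ and use Young's inequality.
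\end{proof}

\subsection{Estimates for the constant coefficient operator}

Fix $\varphi\in C_c^\infty(\R^{n-1})$, supported in $\{\frac12\leq|\xi|\leq2\}$, with $\sum_{l\in\mathbb Z}\varphi(2^{-l}\xi)=1$ for $\xi\neq0$. For $g$ defined on $\R^n_+$, let $g_l$ be the result of applying the Fourier multiplier $\varphi(2^{-l}\xi)$ in the variable $x'$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator of $\R^n$, acting on extensions by zero. For $1<p<\infty$, $g\in L^p$ and any sequence of functions $h_l$, we have
\begin{gather}
c^{-1}\|g\|_{L^p}\leq\Big\|\Big(\sum_l|g_l|^2\Big)^{1/2}\Big\|_{L^p}\leq c\|g\|_{L^p},\label{LP}\\
\Big\|\Big(\sum_l(\mathcal Mh_l)^2\Big)^{1/2}\Big\|_{L^p}\leq c\Big\|\Big(\sum_l|h_l|^2\Big)^{1/2}\Big\|_{L^p}.\label{FS}
\end{gather}
The first is the Littlewood-Paley inequality \cite[Section 6.1]{Grafakos}, applied for each fixed $t$. The second is the Fefferman-Stein inequality \cite{FS}.

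\begin{theorem}\label{model}
Let $E$ and $H$ be constant and let $N_j$ be given by \eqref{Nj}. If $U\in X^1(\R^n_+;\Lambda)$ vanishes outside a ball of radius one and $e_n\wedge U=0$ on $\{t=0\}$, then
\[
\|U\|_{X^1}\leq c\|F\|_{X^0},\qquad\text{where }F=\partial_tU-\sum_{j<n}N_j\partial_jU .
\]
\end{theorem}

\begin{proof}
By the equation and Poincar\'e's inequality, it suffices to bound the $L^p$ norm, respectively the H\"older seminorm $[\,\cdot\,]_\gamma$, of $\nabla'U$. We use only that $U$ has bounded support.\smallskip

\noindent\emph{Step 1 (Green's function):} The Fourier transform in $x'$ satisfies $\partial_t\hat U=N(\xi)\hat U+\hat F$. Suppressing $\xi\neq0$, put
\[
\Gamma(t)=e^{tN}\Pi_-\quad(t>0),\qquad\Gamma(t)=-e^{tN}\Pi_+\quad(t<0).
\]
For $s\neq t$ we have $\partial_s\big(\Gamma(t-s)\hat U(s)\big)=\Gamma(t-s)\hat F(s)$. Integrating in $s$, for $t>0$ and for $t=0$, we get
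\[
\hat U(t)=\Gamma(t)\hat U(0)+\int_0^\infty\Gamma(t-s)\hat F(s)\,ds,\qquad\Pi_+\hat U(0)=\int_0^\infty\Gamma(-s)\hat F(s)\,ds .
\]
Let $Q$ be the orthogonal projection onto $\N_{e_n}^\perp$. By Lemma \ref{LS}, $\Pi_+^*\Pi_++Q$ is positive definite. Since $Q\hat U(0)=0$, we have $\hat U(0)=\Theta\,\Pi_+\hat U(0)$ with $\Theta=(\Pi_+^*\Pi_++Q)^{-1}\Pi_+^*$. Therefore
\begin{equation}\label{rep}
\hat U(t)=\int_0^\infty\mathcal G(t,s)\hat F(s)\,ds,\qquad\mathcal G(t,s)=\Gamma(t-s)+\Gamma(t)\,\Theta\,\Gamma(-s).
\end{equation}
On the compact set $\frac14\leq|\xi|\leq4$, the matrices $\Pi_\pm$ and $\Gamma(t)$ are Cauchy integrals of $(z-N(\xi))^{-1}$ and $e^{tz}(z-N(\xi))^{-1}$ over fixed contours in the open left and right half planes. So they, and $\Theta$, are smooth in $\xi$, and for some $\theta>0$,
\begin{equation}\label{decay}
|\partial_\xi^\alpha\mathcal G(\xi,t,s)|\leq c_\alpha e^{-\theta|t-s|}\qquad\text{for all }\alpha\text{ and all }t,s>0 .
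\end{equation}

\noindent\emph{Step 2 (Pointwise bound):} Let $\tilde\varphi$ be smooth, supported in $\frac14\leq|\xi|\leq4$, and equal to one on the support of $\varphi$. By \eqref{rep}, $\partial_{x'}^\beta U_0$ is obtained from $F_0$ through the kernel whose Fourier transform in $x'$ is $(i\xi)^\beta\tilde\varphi\,\mathcal G$. By \eqref{decay} and integration by parts in $\xi$,
\[
|\partial_{x'}^\beta U_0(x)|\leq c\int_{\R^n_+}\frac{|F_0(y)|}{(1+|x-y|)^{n+1}}\,dy\leq c\,\mathcal MF_0(x).
\]
Applying this to $U(2^{-l}\,\cdot)$, we obtain
\begin{equation}\label{pointwise}
|\nabla'U_l|+2^{-l}|\nabla'\nabla'U_l|\leq c\,\mathcal MF_l\qquad\text{for all }l\in\mathbb Z .
\end{equation}

\noindent\emph{Step 3 ($L^p$ estimate):} By \eqref{LP}, \eqref{pointwise}, \eqref{FS} and \eqref{LP} again, $\|\nabla'U\|_{L^p}\leq c\|F\|_{L^p}$.\smallskip

\noindent\emph{Step 4 (Schauder estimate):} The kernel of the multiplier $\varphi$ is a Schwartz function with integral zero, so $|F_l|+2^{-l}|\nabla'F_l|\leq c\,2^{-l\gamma}[F]_\gamma$. By \eqref{pointwise} and the equation $\partial_tU_l=\sum_{j<n}N_j\partial_jU_l+F_l$,
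\[
|\nabla'U_l|+2^{-l}|\nabla\nabla'U_l|\leq c\,2^{-l\gamma}[F]_\gamma .
\]
Since $\nabla'U$ is continuous with bounded support, it equals $\sum_l\nabla'U_l$. Hence
\[
|\nabla'U(x)-\nabla'U(y)|\leq c[F]_\gamma\sum_l2^{-l\gamma}\min\{1,2^l|x-y|\}\leq c[F]_\gamma|x-y|^\gamma .
\]
This completes the proof.
\end{proof}

\subsection{Schauder and $L^p$ estimates}

We pass to variable coefficients and weak solutions, first in the half space.

\begin{lemma}\label{local}
Let $m\geq0$ and $y\in\overline{\R^n_+}$. Let $N_1,\dots,N_{n-1}\in Y^{m+1}(\R^n_+)$ be matrix fields whose values at $y$ are of the form \eqref{Nj}. There is $R>0$ with the following property. Suppose that $V,G\in X^m(\R^n_+;\Lambda)$, that $V$ vanishes at distance greater than $R$ from $y$, and that
\begin{equation}\label{flat}
\int_{\R^n_+}\Big(\langle V;\partial_t\psi\rangle-\sum_{j<n}\langle N_jV;\partial_j\psi\rangle+\langle G;\psi\rangle\Big)=0
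\end{equation}
for all $\psi\in C_c^\infty(\R^n;\Lambda)$ with $e_n\lc\psi=0$ on $\{t=0\}$. Then $V\in X^{m+1}$, $e_n\wedge V=0$ on $\{t=0\}$, and
\[
\|V\|_{X^{m+1}}\leq c\left(\|G\|_{X^m}+\|V\|_{X^m}\right).
\]
\end{lemma}

\begin{proof}
\emph{Step 1 ($m=0$):} Consider functions vanishing at distance greater than $2R$ from $y$. On these, multiplication by the Lipschitz field $N_j-N_j(y)$ has norm $O(R)$ in $L^p$ and $O(R^{1-\gamma})$ in $C^{0,\gamma}$. So for small $R$, Theorem \ref{model} gives
\begin{equation}\label{frozen}
\|W\|_{X^1}\leq c\Big\|\partial_tW-\sum_{j<n}N_j\partial_jW\Big\|_{X^0}
\end{equation}
for all such $W\in X^1$ with $e_n\wedge W=0$ on $\{t=0\}$.

Let $\chi$ be an even mollifier supported in the unit ball of $\R^{n-1}$. For $0<\varepsilon<R$, write $g^\varepsilon(x)=\int_{\R^{n-1}}\chi(z)g(x-\varepsilon z)\,dz$. Testing \eqref{flat} with $\psi^\varepsilon$ shows that it also holds with $V^\varepsilon$, $(N_jV)^\varepsilon$, $G^\varepsilon$ in place of $V$, $N_jV$, $G$. In particular
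\[
\partial_tV^\varepsilon=\sum_{j<n}\partial_j(N_jV)^\varepsilon+G^\varepsilon\in X^0,
\]
so $V^\varepsilon\in X^1$. Integration by parts now leaves $\int_{\{t=0\}}\langle V^\varepsilon;\psi\rangle=0$ for all admissible $\psi$. That is, $e_n\wedge V^\varepsilon=0$ on $\{t=0\}$. Moreover,
\[
\partial_tV^\varepsilon-\sum_{j<n}N_j\partial_jV^\varepsilon=G^\varepsilon+\sum_{j<n}\int\partial_j\chi(z)\,\frac{N_j(\cdot-\varepsilon z)-N_j}{\varepsilon}\,V(\cdot-\varepsilon z)\,dz .
\]
The difference quotients are bounded in $Y^0$. Thus \eqref{frozen} gives $\|V^\varepsilon\|_{X^1}\leq c(\|G\|_{X^0}+\|V\|_{X^0})$. Let $\varepsilon\to0$, using weak compactness, respectively the Arzel\`a-Ascoli theorem.\smallskip

\noindent\emph{Step 2 ($m\geq1$):} Let $i<n$. Testing with $\partial_i\psi$ shows that $\partial_iV\in X^{m-1}$ satisfies \eqref{flat} with $G$ replaced by
\[
\partial_iG+\sum_{j<n}\partial_j\big((\partial_iN_j)V\big)\in X^{m-1}.
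\]
By induction, $\partial_iV\in X^m$. Then $\partial_tV=\sum_{j<n}\partial_j(N_jV)+G\in X^m$ as well, and the estimate follows in the same way.
\end{proof}

For Lipschitz $E$ and $H$, we call $U\in L^1(\Omega;\Lambda)$ a \emph{weak solution} of $\D U=F$, $\nu\wedge U=0$, if
\begin{equation}\label{weak1}
\int_\Omega\langle HU;d\phi\rangle+\int_\Omega\langle U;\delta(E^T\phi)\rangle=-\int_\Omega\langle F;\phi\rangle
\end{equation}
for every Lipschitz $\phi$ with $\nu\wedge\phi=0$ on $\partial\Omega$. By \eqref{green}, each $U\in W^{1,q}_T$ is a weak solution with $F=\D U$.

\begin{theorem}[first order regularity]\label{first}
Let $m\geq0$, $\partial\Omega\in Y^{m+2}$, and let $E,H\in Y^{m+1}$ satisfy the Legendre-Hadamard condition. If $U,F\in X^m$ satisfy \eqref{weak1}, then $U\in X^{m+1}$, $\nu\wedge U=0$ on $\partial\Omega$, and
\[
\|U\|_{X^{m+1}}\leq c\left(\|F\|_{X^m}+\|U\|_{X^m}\right).
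\]
\end{theorem}

\begin{proof}
By Lemma \ref{flatten} in the appendix and Lemma \ref{local}, every point of $\overline\Omega$ has a neighborhood such that, for smooth $\eta$ supported there, $\eta U$ belongs to $X^{m+1}$, satisfies the boundary condition and obeys this bound. Sum over a partition of unity.
\end{proof}

\section{Second order Hodge type systems}

Fix integers $1\leq k\leq n-1$ and $r\geq0$, and let $\partial\Omega\in Y^{r+2}$. Let $A\in Y^{r+1}$ act on $\Lambda^{k+1}$ and satisfy the Legendre-Hadamard condition. Let $B\in Y^{r+2}$ act on $\Lambda^k$ and satisfy the Legendre condition. Our solutions will lie in the Banach space
\[
Z=\left\{u\in X^{r+1}(\Omega;\Lambda^k):\ du\in X^{r+1},\ \delta(Bu)\in X^{r+1}\right\},
\]
normed by the sum of the three norms. It contains $X^{r+2}$ continuously.

\subsection{Factorization and regularity}

To cover both boundary conditions, we allow two more fields $K,M\in Y^{r+1}$, acting on $\Lambda^{k-1}$ and $\Lambda^k$ respectively and satisfying the Legendre condition. Put
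\begin{gather*}
L_\lambda u=\delta(A\,du)+B^Td\big(K\delta(Bu)\big)-\lambda Mu,\\
Z_0=\left\{u\in Z:\ \nu\wedge u=0\text{ and }\nu\wedge K\delta(Bu)=0\text{ on }\partial\Omega\right\},\\
a_\lambda(u,v)=\int_\Omega\langle A\,du;dv\rangle+\langle K\delta(Bu);\delta(Bv)\rangle+\lambda\langle Mu;v\rangle .
\end{gather*}
Then $L_\lambda:Z\to X^r$ is bounded and $Z_0$ is closed in $Z$. By \eqref{green}, every $u\in Z_0$ satisfies, with $f=L_\lambda u$,
\begin{equation}\label{weak2}
a_\lambda(u,\phi)=-\int_\Omega\langle f;\phi\rangle\quad\text{for all Lipschitz $k$-forms $\phi$ with }\nu\wedge\phi=0\text{ on }\partial\Omega .
\end{equation}

\begin{lemma}\label{second}
Let $f\in X^r$, and let $u\in W^{1,q}_T(\Omega;\Lambda^k)$ satisfy \eqref{weak2} for some $1<q<\infty$. Then $u\in Z_0$, $L_\lambda u=f$, and
\begin{equation}\label{apriori}
\|u\|_Z\leq c\left(\|f\|_{X^r}+\|u\|_{X^r}+\|du\|_{X^r}+\|\delta(Bu)\|_{X^r}\right).
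\end{equation}
\end{lemma}

\begin{proof}
Let $U=du+K\delta(Bu)$. Let $E$ equal $B^T$ in degree $k$, and let $H$ equal $A$ in degree $k+1$ and $K^{-1}$ in degree $k-1$. Both are the identity in all other degrees. We claim that the pair $(u,U)$ is a weak solution of
\begin{equation}\label{system}
\left\{\begin{aligned}
du+\delta(Bu)&=K^{-1}U,&\qquad\nu\wedge u&=0,\\
E\,dU+\delta(HU)&=\lambda Mu+f,&\nu\wedge U&=0 .
\end{aligned}\right.
\end{equation}
The first line is clear. For the second, denote by $\phi_j$ the part of degree $j$ of a test form $\phi$. The left side of \eqref{weak1} is the integral of
\[
\langle A\,du;d\phi_k\rangle+\langle K\delta(Bu);\delta(B\phi_k)\rangle+\langle\delta(Bu);d\phi_{k-2}\rangle+\langle du;\delta\phi_{k+2}\rangle .
\]
The last two terms integrate to zero by \eqref{orth}, so the claim follows from \eqref{weak2}.

Theorem \ref{first} applies to both lines of \eqref{system}. At the outset $(u,U)\in L^q$. As long as $L^q\not\subset X^0$, we have $f\in L^q$, so the theorem gives $(u,U)\in W^{1,q}$, and the Sobolev embedding raises $q$. After finitely many steps $(u,U)\in X^0$. The theorem with $m=0,\dots,r$ then gives $(u,U)\in X^{r+1}$, the boundary conditions and \eqref{apriori}. The part of degree $k$ of the second line is $L_\lambda u=f$.
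\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $1\leq k\leq n-1$, $r\geq0$, $\partial\Omega\in Y^{r+2}$, $A\in Y^{r+1}$ and $B\in Y^{r+2}$, with $B$ satisfying the Legendre condition. Consider either \eqref{PT}, with $A$ satisfying the Legendre-Hadamard condition, or \eqref{PN}, with $A$ satisfying the Legendre condition. There are $\rho\in\R$ and an at most countable set $\sigma\subset(-\infty,\rho)$ without finite limit points for which the following hold.
\begin{enumerate}
\item For $\lambda\in\R$, the problem with $f=0$ and $\omega_0=0$ has a nonzero solution in $Z$ exactly when $\lambda\in\sigma$. Its solutions form a finite dimensional space.
\item If $\lambda\in\R\setminus\sigma$, $f\in X^r$ and $\omega_0\in X^{r+2}$, the problem has exactly one solution $\omega\in Z$, and
\[
\|\omega\|_Z\leq c\left(\|f\|_{X^r}+\|\omega_0\|_{X^{r+2}}\right).
\]
\item The solutions in parts 1 and 2 are of class $X^{r+2}$ locally in $\Omega$. If $\partial\Omega\in Y^{r+3}$, then parts 1 and 2, including the estimate, hold with $X^{r+2}$ in place of $Z$.
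\end{enumerate}
\end{theorem}

\begin{remark}
The hypotheses of \cite{Sil} imply those of the theorem. In the Sobolev case they are slightly stronger, with $C^m$ in place of $W^{m,\infty}$. The last assertion of part 3 is the conclusion stated there. By Proposition \ref{example}, its extra assumption on $\partial\Omega$ cannot be omitted.
\end{remark}

\begin{proof}
\emph{Step 1 (Reduction to $L_\lambda$):} Subtracting $\omega_0$, we may assume $\omega_0=0$. Then \eqref{PT} is the problem $u\in Z_0$, $L_\lambda u=f$, with $K=\mathbf I$ and $M=B$.

For \eqref{PN}, put $u=\ast B\omega$, $\tilde B=\ast B^{-1}\ast^{-1}$ and $K=\ast A\,\ast^{-1}$, so that $\tilde Bu=\ast\omega$. On $j$-forms, $\ast d=\pm\delta\ast$. Taking adjoints, $\ast\delta=\pm d\ast$ on $(j+1)$-forms, with the same sign. Applying $\ast(B^T)^{-1}$ to the equation therefore gives
\[
\delta du+\tilde B^Td\big(K\delta(\tilde Bu)\big)=\lambda\tilde B^Tu+\tilde B^T{\ast f},
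\]
and the boundary conditions become $\nu\wedge u=0$ and $\nu\wedge K\delta(\tilde Bu)=0$. This is a problem of the same kind for $(n-k)$-forms, with $(A,B,K,M)$ replaced by $(\mathbf I,\tilde B,K,\tilde B^T)$. The substitution preserves $X^{r+2}$. It also identifies the two spaces $Z$, since $du=\pm{\ast\delta}(B\omega)$ and $\delta(\tilde Bu)=\pm{\ast d}\omega$. So it suffices to study $L_\lambda$ on $Z_0$.\smallskip

\noindent\emph{Step 2 (Existence in $L^2$):} Theorem \ref{first} for $d+\delta B$, with $m=0$ and $p=2$, is the Gaffney inequality
\[
\|u\|_{W^{1,2}}\leq c\left(\|du\|_{L^2}+\|\delta(Bu)\|_{L^2}+\|u\|_{L^2}\right),\qquad u\in W^{1,2}_T .
\]
Together with Lemma \ref{garding}, it gives $\rho$ such that $a_\lambda$ is coercive on $W^{1,2}_T$ for all $\lambda\geq\rho$. By the Lax-Milgram theorem, $a_\rho(\mathcal Rf,v)=\int_\Omega\langle f;v\rangle$ for $v\in W^{1,2}_T$ defines a bounded operator $\mathcal R:L^2\to W^{1,2}_T$, which is compact on $L^2$. For $f\in L^2$, the problem
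\begin{equation}\label{weak3}
u\in W^{1,2}_T,\qquad a_\lambda(u,v)=-\int_\Omega\langle f;v\rangle\quad\text{for all }v\in W^{1,2}_T
\end{equation}
is equivalent to $u+(\lambda-\rho)\mathcal RMu=-\mathcal Rf$. Let $\sigma$ be the set of real $\lambda$ for which it has a nonzero solution with $f=0$. Coercivity gives $\sigma\subset(-\infty,\rho)$. By Riesz-Schauder theory, $\sigma$ has no finite limit point, the spaces of homogeneous solutions are finite dimensional, and \eqref{weak3} is solvable for every $f\in L^2$ when $\lambda\notin\sigma$.\smallskip

\noindent\emph{Step 3 (Parts 1 and 2):} By Lemma \ref{second}, solutions of \eqref{weak3} with $f=0$ lie in $Z_0$ and satisfy $L_\lambda u=0$. Conversely, let $u\in Z_0$ and $L_\lambda u=0$. The same lemma, with $p=2$ and $r=0$, puts $u$, $du$ and $\delta(Bu)$ in $W^{1,2}$. Then \eqref{green} gives \eqref{weak3} with $f=0$. This proves part 1.

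Let $\lambda\notin\sigma$, so that $L_\lambda$ is injective on $Z_0$. Estimate \eqref{apriori} holds for all $u\in Z_0$ with $f=L_\lambda u$, and the embedding $X^{r+1}\subset X^r$ is compact. It follows that
\[
\|u\|_Z\leq c\|L_\lambda u\|_{X^r}\qquad\text{for all }u\in Z_0 .
\]
Otherwise there would be $u_i\in Z_0$ of norm one with $L_\lambda u_i\to0$, and by \eqref{apriori} a subsequence would converge in $Z$ to a nonzero element of the kernel. So $L_\lambda Z_0$ is closed in $X^r$. By Step 2 and Lemma \ref{second} it contains $X^r\cap L^2$, which is dense in $X^r$. This proves part 2.\smallskip

\noindent\emph{Step 4 (Part 3):} Each $u\in Z_0$ satisfies $(d+\delta B)u\in X^{r+1}$ and $\nu\wedge u=0$. If $\partial\Omega\in Y^{r+3}$, Theorem \ref{first} with $m=r+1$ gives $\|u\|_{X^{r+2}}\leq c\|u\|_Z$. Without this assumption, apply the same theorem to $\eta u$ on a ball in $\Omega$, with $\eta$ a cutoff function for that ball.
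\end{proof}

\subsection{Smoothness of the boundary}

The following example is not used in the proof above.

\begin{proposition}\label{example}
Let $n=2$, $k=1$, $A=B=\mathbf I$, $\omega_0=0$ and $r\geq0$. There are a bounded domain $\Omega$ of class $C^{r+2}$, respectively $C^{r+2,\gamma}$, and $f\in C_c^\infty(\Omega;\Lambda^1)$ such that, for every $\lambda>0$, problem \eqref{PT} has no solution in $W^{r+2,p}$, respectively $C^{r+2,\gamma}(\overline\Omega)$. The same holds for \eqref{PN} with $\ast f$ in place of $f$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a connected domain of the stated class whose boundary contains the graph of a function $h$ over $(-5,5)$, to be chosen below. Take $g\in C_c^\infty(\Omega)$ with $g\geq0$, $g\not\equiv0$, and put $f=-dg$. Let $w$ solve
\[
\Delta w=\lambda w-g\ \text{ in }\Omega,\qquad w=0\ \text{ on }\partial\Omega .
\]
By the scalar theory \cite[Chapters 3, 6 and 9]{GT}, $w\in X^{r+2}\cap C^1(\overline\Omega)$ and $w>0$ in $\Omega$, and Hopf's lemma gives $\nabla w\neq0$ on $\partial\Omega$. The form $\omega=dw$ has $d\omega=0$ and $\delta\omega=\lambda w-g$. So it belongs to $Z$ and solves \eqref{PT}. Since $a_\lambda(u,u)\geq\lambda\|u\|_{L^2}^2$, we have $\lambda\notin\sigma$, and $\omega$ is the only solution in $Z\supset X^{r+2}$.

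Along the graph, $\partial_2w\neq0$ and $h'=-\partial_1w/\partial_2w$. If $\omega\in X^{r+2}$, this quotient is of class $X^{r+2}$ near each point of the graph. In the H\"older case we conclude that $h\in C^{r+3,\gamma}_{\rm loc}$, and it suffices to choose $h$ outside this class. In the Sobolev case, the trace theorem gives $h^{(r+2)}\in W^{1-1/p,p}_{\rm loc}$. This fails for every $p>1$ if
\[
h^{(r+2)}(s)=\sum_{j\geq1}j^{-2}\cos(2^js),
\]
because the Fourier coefficients of this continuous periodic function decay more slowly than any power of the frequency. Finally, $\ast$ exchanges \eqref{PT} and \eqref{PN} in this setting.
\end{proof}

\section{Appendix: Flattening the boundary}

\begin{lemma}\label{flatten}
Assume the hypotheses of Theorem \ref{first} and let $x_0\in\overline\Omega$. After a rigid motion, there are a point $y\in\overline{\R^n_+}$, a local diffeomorphism $\Phi\in Y^{m+2}$ with $\Phi(y)=x_0$, an invertible matrix field $\Xi\in Y^{m+1}$, and fields $N_j$ as in Lemma \ref{local}, all independent of $U$ and $F$, with the following property. If $\eta$ is smooth and supported close enough to $x_0$, then
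\[
V=\Xi^{-1}\big((\eta U)\circ\Phi\big)
\]
satisfies \eqref{flat} with $\|G\|_{X^m}\leq c(\|F\|_{X^m}+\|U\|_{X^m})$. Moreover, $e_n\wedge V=0$ on $\{t=0\}$ implies $\nu\wedge\eta U=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Rigid motions preserve the class of operators $\D$. If $x_0\in\partial\Omega$, we may thus assume that $x_0=y=0$ and that $\Omega$ is locally $\{x_n>h(x')\}$, with $h\in Y^{m+2}$, $h(0)=0$ and $\nabla h(0)=0$. If $x_0\in\Omega$, we translate it to $y=e_n$ and take $h=0$; no boundary condition is then involved.

The map $\Phi(x',t)=(x',t+h(x'))$ has Jacobian one, and we suppress it from the notation. The vector $\zeta=e_n-\nabla h$ is parallel to $\nu$ on the boundary. Let $\Xi$ be the automorphism of the algebra $\Lambda$ that fixes $e_1,\dots,e_{n-1}$ and sends $e_n$ to $\zeta$. Then $\Xi\N_{e_n}=\N_\zeta$, which gives the last assertion. By Lemma \ref{symbol}, $S=D(\zeta)\Xi$ is invertible and maps $\N_{e_n}$ onto $\N_\zeta^\perp$. By the chain rule, for smooth $W$,
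\begin{equation}\label{chain}
\D(\Xi W)=S\Big(\partial_tW-\sum_{j<n}\partial_j(N_jW)-N_0W\Big),\qquad N_j=-S^{-1}D(e_j)\Xi ,
\end{equation}
where $S,N_j\in Y^{m+1}$ and $N_0\in Y^m$. At $y$ we have $\zeta=e_n$ and $\Xi=\mathbf I$, so the $N_j(y)$ are of the form \eqref{Nj}. Away from $y$ we cut the $N_j$ off.

Inserting $\eta\phi$ in \eqref{weak1} shows that $\eta U$ is a weak solution with right hand side $\eta F+D(\nabla\eta)U$. Let $\psi$ be as in \eqref{flat}; we may assume that it is supported near $y$. The form $\phi=(S^T)^{-1}\psi$ is Lipschitz. On the boundary $\psi\perp\N_{e_n}$, so $\phi\perp S\N_{e_n}=\N_\zeta^\perp$, that is, $\nu\wedge\phi=0$. Testing with $\phi$ and using the formal adjoint of \eqref{chain}, we obtain \eqref{flat} with
\[
G=N_0V+S^{-1}\big(\eta F+D(\nabla\eta)U\big),
\]
which obeys the stated bound.
\end{proof}

\end{document}
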